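\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\G}{\mathsf G}
\newcommand{\GF}{\mathsf G^{\mathrm F}}
\newcommand{\GQ}{\mathsf G^{\mathrm Q}}
\newcommand{\GD}{\mathsf G^{\diamond}}
\newcommand{\K}{\mathsf K}
\newcommand{\xs}{\mathsf x}
\newcommand{\ys}{\mathsf y}
\newcommand{\vs}{\mathsf v}
\newcommand{\ws}{\mathsf w}
\newcommand{\es}{\mathsf e}
\newcommand{\fs}{\mathsf f}
\newcommand{\UU}{\mathbb U}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jsc}{sc}
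\DeclareMathOperator{\jnc}{nc}
\DeclareMathOperator{\spn}{span}

\title{The isoradial Ising model in arbitrary genus via dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier, de Tili\`ere and Raschel proved a local formula for the inverse Kasteleyn operator on the Fisher graph of Baxter's $Z$-invariant Ising model, whose coupling constants come from a curve of genus at most one. We extend this formula to coupling constants built from real curves of any genus carrying an involution, with no periodicity assumption. When the involution has no fixed point, we show that this inverse decays exponentially, is the only bounded one, and describes the infinite-volume limit. In that case we also prove a local formula for spins: the squared two-point function is an explicit Fredholm determinant. We deduce that the squared spontaneous magnetization at any vertex is a ratio of two Riemann theta functions. In genus one this is the formula of Onsager, Yang and Baxter.
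\end{abstract}

\section{Introduction}

Baxter's $Z$-invariant Ising model~\cite{Bax} lives on an infinite isoradial graph $\G$. Each edge of such a graph is a diagonal of a unit rhombus, and its coupling constant is an elliptic function of the rhombus angle. Fisher's correspondence~\cite{Fis} turns the model into a dimer model on a decorated graph $\GF$, governed by the inverse of a Kasteleyn operator $\K$. The main theorem of Boutillier, de Tili\`ere and Raschel~\cite[Theorem~1]{BdTR} writes $\K^{-1}_{\xs,\ys}$ as a contour integral on a torus. The formula is \emph{local}: it only involves a path from $\xs$ to $\ys$. It extends the critical case~\cite{BdT}, which follows a method of Kenyon~\cite{Ken}.

This paper goes beyond that theorem in two ways. We replace the torus by a curve of arbitrary genus, and we obtain local formulas for spins as well as for dimers.

Let $D$ be the unit disc with finitely many round holes, and assume that $D=-D$. We call $D$ \emph{massive} if one hole is centered at the origin. The double $\Sigma$ of $D$ is a compact Riemann surface whose genus is the number of holes. Let $\Theta$ be its theta function and $E$ its prime function. In Section~\ref{sec:couplings} we attach to each vertex $x$ of the rhombic tiling a real point $t_x$ of the Jacobian, odd under the involution $z\mapsto -z$. The edge $e=xy$ whose rhombus has vertices $x$, $x+a$, $y=x+a+b$, $x+b$ is given the coupling constant $J_e>0$ defined by
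\begin{equation}\label{eq:J}
\sinh 2J_e=\sqrt{\frac{\Theta(t_x)\,\Theta(t_y)}{\Theta(t_{x+a})\,\Theta(t_{x+b})}}\;\left|\frac{E(a,b)}{E(a,-b)}\right|.
\end{equation}
The disc and the annuli give exactly Baxter's coupling constants. Each further pair of holes adds four real parameters. Data of this kind also parametrize periodic ferromagnetic couplings with an arbitrary fundamental domain, see Remark~\ref{rem:periodic}.

As in~\cite{BdTR}, we assume throughout that the rhombus angles are bounded away from $0$ and $\pi$. Our first result is the following; the complete statement is Theorem~\ref{thm:inverse}.

\begin{thm}\label{thm:1}
For the coupling constants~\eqref{eq:J}, the operator $\K$ has an explicit inverse. If $\xs,\ys$ belong to the decorations of two distinct vertices $x,y$ of $\G$, then
\[
\K^{-1}_{\xs,\ys}=\frac{i}{4\pi}\int_{\Gamma}\fs_\xs(-z)\,\fs_\ys(z)\,\es_{(x,y)}(z)\,dz .
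\]
Here $\fs$ and $\es$ are the local functions of Section~\ref{sec:kernel}, and $\Gamma$ is a contour on $\Sigma$ crossing the unit circle in the direction of $y-x$. If $D$ is massive, then $\K^{-1}$ decays exponentially, and no other inverse has bounded coefficients.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item For an annulus or the disc this is~\cite[Theorem~1]{BdTR}, see Example~\ref{ex:baxter}. The proof here is different. A block matrix identity replaces the case analysis near the diagonal.
\item The closest work in higher genus concerns \emph{bipartite} dimers. Boutillier, Cimasoni and de Tili\`ere~\cite{BCdT} prove local formulas for Fock's weights~\cite{Fock} on minimal graphs. The use of Fay's identity to produce functions in the kernel comes from these two papers. De Tili\`ere~\cite{dT} relates the inverse operator on $\GF$ to the one on a bipartite graph $\GQ$, and George~\cite{Geo} identifies the spectral data of periodic Ising models on $\GQ$. The algebraic half of Theorem~\ref{thm:1} is thus in line with these works. Decay, uniqueness and the infinite-volume limit on non-periodic graphs need further arguments, and the results on spins rest on them.
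\item De Tili\`ere and Rey~\cite{dTR} recently extended Baxter's family in another direction, by classifying the periodic models of genus one with couplings of both signs.
\end{itemize}
\end{rem}

We now turn to spins, for massive $D$. One coordinate of $t_x$ corresponds to the central hole. Either it equals $0$ at all vertices of $\G$ (\emph{low temperature}), or it equals $\frac12$ at all of them (\emph{high temperature}). Let $\widehat\Theta$ be the theta series in which the summation index of the central hole runs over $\ZZ+\frac12$, and set
\begin{equation}\label{eq:m}
m_x=\sqrt{\widehat\Theta(t_x)/\Theta(t_x)} .
\end{equation}
This number is positive at low temperature and zero at high temperature (Lemma~\ref{lem:positive}).

\begin{thm}\label{thm:2}
At low temperature, for any two distinct vertices $x,y$ of $\G$,
\[
\langle\sigma_x\sigma_y\rangle^2=m_x^2\,m_y^2\,\det(1-\NN_{x,y}),
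\]
where $\NN_{x,y}$ is an explicit integral operator on $\Gamma$ that depends on the graph only through $t_x$, $t_y$ and $\es_{(x,y)}$.
\end{thm}

The complete statement, which also covers high temperature, is Theorem~\ref{thm:spin}. It leads to a closed formula for the magnetization.

\begin{thm}\label{thm:3}
If $D$ is massive, then $\langle\sigma_x\rangle^+=m_x$ for every vertex $x$ of $\G$. Moreover, there is $\kappa>0$ such that $\langle\sigma_x\sigma_y\rangle=m_xm_y+O(e^{-\kappa|x-y|})$, uniformly in $x$ and $y$.
\end{thm}

For an annulus at low temperature, $m_x=k^{1/4}$ at every vertex, where $k$ is the elliptic modulus. This is the Onsager--Yang formula~\cite{Yang} in Baxter's form, which Chelkak, Izyurov and Mahfouf~\cite{CIM} proved on all isoradial graphs by comparison with the rectangular lattice. For periodic couplings, Li~\cite{Li} expresses long-range order as a limit of block Toeplitz determinants, and layered models are treated in~\cite{CHM}. We know of no earlier formula such as~\eqref{eq:m} in higher genus.

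Theorem~\ref{thm:2} is a form factor expansion, classical on the square lattice~\cite{WMTB}. For Baxter's couplings such expansions were derived with vertex operators by Reyes Mart\'inez~\cite{RM}. We are not aware of an earlier proof on general isoradial graphs, even in genus one.

\paragraph{Outline of the paper.}
\begin{itemize}
\item \textbf{Section~\ref{sec:models}.} Fisher's correspondence, isoradial graphs, the surface $\Sigma$ and the coupling constants.
\item \textbf{Section~\ref{sec:dimers}.} Functions in the kernel of $\K$, local formula for $\K^{-1}$, exponential decay, Gibbs measure.
\item \textbf{Section~\ref{sec:spins}.} Local formula for the two-point function, and the magnetization.
\item \textbf{Appendix~\ref{app}.} The sign of $\widehat\Theta$.
\end{itemize}

\section{The models}\label{sec:models}

\subsection{Ising model and dimers on the Fisher graph}\label{sec:fisher}

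On a finite planar graph with couplings $J_e\ge0$, the Ising measure gives to $\sigma\in\{\pm1\}^{\mathsf V}$ a probability proportional to $\exp\sum_{e=xy}J_e\sigma_x\sigma_y$. Put $\nu_e=\tanh J_e$. For a set of edges $\mathsf P$, let $\nu(\mathsf P)=\prod_{e\in\mathsf P}\nu_e$, and let $\partial\mathsf P$ be the set of vertices of odd degree in $\mathsf P$. The high temperature expansion reads
\begin{equation}\label{eq:HT}
\langle\sigma_x\sigma_y\rangle=\sum_{\partial \mathsf P=\{x\}\triangle\{y\}}\nu(\mathsf P)\Big/\sum_{\partial \mathsf P=\emptyset}\nu(\mathsf P).
\end{equation}

We use the Fisher graph $\GF$ of~\cite{Dub,BdTR}. A vertex of degree $d$ becomes a \emph{decoration} with vertices $\ws_1,\vs_1,\dots,\ws_d,\vs_d$ in counterclockwise order, formed by the $d$ triangles $\ws_j\vs_j\ws_{j+1}$. The edges of these triangles have weight $1$. The $j$-th edge $e$ at the vertex is attached to $\vs_j$ and has weight $\nu_e$; we call it a \emph{long} edge. Fisher's correspondence rests on the following fact.
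\begin{itemize}
\item[(F)] A decoration from which some $\vs$-vertices are removed has two perfect matchings if their number is even, and none if it is odd.
\end{itemize}
Hence the dimer partition function is $Z(\GF)=2^{|\mathsf V|}\sum_{\partial\mathsf P=\emptyset}\nu(\mathsf P)$.

An orientation of a planar graph is \emph{admissible} if each bounded face has an odd number of clockwise edges. The corresponding skew-symmetric weighted adjacency matrix is a \emph{Kasteleyn matrix}. On a finite connected graph, its Pfaffian is the dimer partition function up to sign~\cite{Kas}. Two admissible orientations differ by reversing all edges at some set of vertices.

\subsection{Isoradial graphs and minimal paths}

From now on $\G$ is an infinite isoradial graph, drawn in $\mathbb C$. Its vertices, called \emph{primal}, and the circumcenters of its faces, called \emph{dual}, are the vertices of a tiling $\GD$ of the plane by unit rhombi. The edges of $\G$ are the diagonals joining primal vertices. We assume that all rhombus angles lie in $[2\varepsilon,\pi-2\varepsilon]$ for some $\varepsilon>0$.

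A \emph{train-track} is a bi-infinite strip of rhombi glued along parallel sides. It separates the plane, and two train-tracks share at most one rhombus~\cite{KS}. A path in $\GD$ is \emph{minimal} if it crosses no train-track twice. Any two vertices are joined by a minimal path. Its \emph{steps} are points of the unit circle $\UU$, and up to order they only depend on the endpoints.

\begin{lem}\label{lem:arc}
The steps of a minimal path lie in a closed arc of length $\pi-2\varepsilon$.
\end{lem}

\begin{proof}
They lie in a half-circle, see~\cite[Lemma~17]{BdT} and~\cite{Ken}. So it suffices to show that, for two steps $a$ and $a'$, the angle between $a'$ and $-a$ is at least $2\varepsilon$. If their train-tracks $T,T'$ cross, this is the assumption on rhombus angles. Otherwise, say that the path meets $T$ first. Then the region behind $T$ and the region beyond $T'$ are disjoint. By the assumption on angles, they contain cones of half-aperture $2\varepsilon$ with axes directed by $-a$ and $a'$ respectively. The claim follows.
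\end{proof}

\subsection{The surface $\Sigma$}\label{sec:surface}

Let $D=-D$ be the open unit disc minus finitely many disjoint closed round discs contained in it. Denote their boundary circles, oriented counterclockwise, by $A_j$, $j\in I$, where $A_{-j}$ is the image of $A_j$ under $z\mapsto-z$. Thus $I=\{0,\pm1,\dots,\pm g\}$ if $D$ is massive. Otherwise $I=\{\pm1,\dots,\pm g\}$ and $0\in D$.

Let $\mathcal F$ be the union of $\overline D$ and its image under the reflection $z\mapsto1/\bar z$. The surface $\Sigma$ is obtained from $\mathcal F$ by gluing each point of each $A_j$ to its reflection. It has genus $|I|$. Let $B_j$ be a path in $\mathcal F$ from the reflection of $A_j$ to $A_j$, symmetric under the reflection. Let $\omega=(\omega_j)_{j\in I}$ be the holomorphic forms with $\oint_{A_k}\omega_j=\delta_{jk}$, and put
\[
\Omega_{jk}=\int_{B_k}\omega_j,\qquad \Theta(t)=\sum_{m\in\ZZ^I}e^{i\pi\, m\cdot\Omega m+2i\pi\, m\cdot t}.
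\]
We write $(\one_j)$ for the standard basis of $\RR^I$, and $(\iota t)_j=t_{-j}$. Integrals of $\omega$ are taken along paths in $\mathcal F$. We use the following classical facts~\cite{Fay,Hej,Cro}; see also~\cite{BCdT}.

\begin{itemize}
\item The matrix $\Omega$ is purely imaginary. The forms $\omega_j$ are real along $\UU$ and along each $A_k$, and $\oint_\UU\omega_j=1$. If $w\in\UU$ and $z\in A_j$, then $\int_w^z\omega\in\frac12\Omega\one_j+\RR^I$.
\item The involution $z\mapsto-z$ exchanges $\omega_j$ and $\omega_{-j}$, so that $\Theta(\iota t)=\Theta(t)=\Theta(-t)$. By Poisson summation, $\Theta>0$ on $\RR^I$.
\item Let $E(z,w)$ be the Schottky--Klein prime function, that is, the prime form of $\Sigma$ in the coordinate $z$. It is single-valued on $\mathcal F\times\mathcal F$, antisymmetric, equivalent to $z-w$ near the diagonal, and non-zero when $z\ne w$ in $\Sigma$. It satisfies
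\[
E(-z,-w)=-E(z,w),\qquad \overline{E(1/\bar z,1/\bar w)}=-E(z,w)/(zw).
\]
When $z$ runs along $B_j$, the ratio $E(z,a)/E(z,b)$ is multiplied by $\exp(2i\pi\int_b^a\omega_j)$.
\item For $t\in(\RR/\ZZ)^I$, the \emph{Szeg\H o kernel}
\[
S_t(z,w)=\frac{\Theta(t+\int_w^z\omega)}{\Theta(t)\,E(z,w)}
\]
has only one pole, on the diagonal, where it behaves as $1/(z-w)$. Along $B_j$, the half-form $S_t(z,w)\sqrt{dz}$ is multiplied by $\pm e^{-2i\pi t_j}$, with a sign independent of $t$ and $w$.
\item Fay's trisecant identity holds: for distinct $a,b\in\UU$ and $t'=t+\int_b^a\omega$,
\begin{equation}\label{eq:fay}
S_t(z,w)-\frac{E(z,a)E(w,b)}{E(z,b)E(w,a)}\,S_{t'}(z,w)=\frac{S_t(z,b)\,S_t(a,w)}{S_t(a,b)} .
\end{equation}
\end{itemize}
The symmetries of $E$ and $\Theta$ give
\begin{align}
&E(e^{i\beta},e^{i\alpha})=i\,e^{i(\alpha+\beta)/2}\,|E(e^{i\beta},e^{i\alpha})| &&\text{if }0<\beta-\alpha<2\pi,\label{eq:phase}\\
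&S_t(-z,-w)=S_t(w,z)&&\text{if }\iota t=-t.\label{eq:sym}
\end{align}

\paragraph{Contours.}
A \emph{crossing path} from $p\in\UU$ is a piecewise smooth path $\gamma$ in $\overline D$ that starts at $p$, does not meet $\UU$ again, and ends on $A_0$ (at $0$ if $D$ is not massive). The contour $\Gamma_p$ is the reflection of $\gamma$, run backwards, followed by $\gamma$. In the massive case it is a closed curve homologous to $B_0$. For a meromorphic form $\eta$ on $\Sigma$ whose poles lie in $\UU\setminus\{p\}$, put
\[
I_p(\eta)=\frac1{2i\pi}\int_{\Gamma_p}\eta .
\]

\begin{lem}\label{lem:contour}
The number $I_p(\eta)$ does not depend on $\gamma$. The difference $I_{p'}(\eta)-I_p(\eta)$ is the sum of the residues of $\eta$ on the counterclockwise arc from $p$ to $p'$.
\end{lem}

\begin{proof}
Join two crossing paths by an arc running just inside $\UU$ and, in the massive case, by an arc of $A_0$. The resulting closed curve is homologous in $\overline D\setminus\UU$ to a combination of the $A_j$. Now subtract its reflection. The circles $A_j$ and the arc of $A_0$ cancel, since the reflection fixes them pointwise in $\Sigma$. What remains shows that $\Gamma_{p'}-\Gamma_p$ is homologous to a small positive loop around the arc from $p$ to $p'$.
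\end{proof}

\subsection{Coupling constants}\label{sec:couplings}

Let $\mathcal P=\{t\in(\RR/\ZZ)^I:\iota t=-t\}$. Choose a vertex $o$ of $\G$ and a point $t_o\in\mathcal P$. Define $t_x$ at all vertices of $\GD$ by
\[
t_{x+a}=t_x+\int_{-a}^{a}\omega\pmod{\ZZ^I}\qquad\text{for every edge $[x,x+a]$ of $\GD$.}
\]
The increment is odd in $a$, so the definition is consistent around each rhombus. The increment also belongs to $\mathcal P$, so $t_x\in\mathcal P$ for all $x$. We write $\Theta_x=\Theta(t_x)$ and $S_x=S_{t_x}$, and define $J_e$ by~\eqref{eq:J}.

If $D$ is massive, the coordinate of index $0$ of the increment is $\frac12$. That coordinate of $t_x$ is therefore the same at all primal vertices, and equals $0$ or $\frac12$. This is the alternative between low and high temperature.

\begin{exm}\label{ex:baxter}
For the disc, $\Theta=1$ and $E(z,w)=z-w$. Then $\sinh2J_e=\tan\bar\theta_e$, where $\bar\theta_e$ is the half-angle of the rhombus at $x$. This is the critical model.

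For the annulus $q<|z|<1$, let $\theta_1,\dots,\theta_4$ be Jacobi's theta functions of nome $q$, with modulus $k$, complementary modulus $k'$ and quarter-period $K$. Then
\[
E(e^{i\beta},e^{i\alpha})=2ie^{i(\alpha+\beta)/2}\,\theta_1\bigl(\tfrac{\beta-\alpha}2\bigr)/\theta_1'(0),\qquad \Theta(0)=\theta_3(0),\qquad\Theta(\tfrac12)=\theta_4(0).
\]
With $\theta_e=2K\bar\theta_e/\pi$, formula~\eqref{eq:J} gives $\sinh2J_e=\jsc(\theta_e|k)$ at low temperature and $\sinh2J_e=k'\jsc(\theta_e|k)$ at high temperature. These are the couplings of~\cite{BdTR} with modulus $k$ and $ik/k'$ respectively.
\end{exm}

\begin{rem}\label{rem:periodic}
The definition is suggested by the periodic case. For positive periodic couplings on a periodic isoradial graph, George~\cite{Geo} describes the spectral data of the dimer model on $\GQ$. They consist of a Harnack curve with an involution, a standard divisor in its Prym variety, and a symmetric ordering of its points at infinity. Fock's formula~\cite{Fock,BCdT} recovers the weights from such data. In our terms, half of the curve is $D$, by Koebe's uniformization. The points at infinity are the directions of the train-tracks, and the divisor is encoded by $t_o$. The square of~\eqref{eq:J} is Fock's weight for the rectangular face of $\GQ$ at $e$. We do not develop this dictionary, and no proof below uses it.
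\end{rem}

\section{Dimers on the Fisher graph $\GF$}\label{sec:dimers}

\subsection{The Kasteleyn operator}\label{sec:kast}

A $\ws$-vertex in the decoration of $x$ corresponds to an edge $[x,x+a]$ of $\GD$. We call both a \emph{corner}. A \emph{lift} of this corner is a pair $(x,\alpha)$ with $\alpha\in\RR$ and $e^{i\alpha}=a$. A lift of the $\vs$-vertex at $x$ carrying the edge $xy$ is a pair $(x,\varphi)$, where $\varphi$ is an argument of $y-x$. Ordered by angle, the lifts in one decoration form a bi-infinite sequence in which the two types alternate. Let $\xs^-$ and $\xs^+$ be the predecessor and the successor of $\xs$ in this sequence.

A \emph{spinor} is a function on lifts that changes sign when the angle increases by $2\pi$. We fix one lift of each vertex, so that spinors are functions on the vertices of $\GF$ and operators are matrices. Define
\[
(\tau_\pm F)(\xs)=F(\xs^-)\pm F(\xs^+),\qquad (LF)(x,\varphi)=\nu_{xy}\,F(y,\varphi+\pi),
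\]
where $L$ acts on $\vs$-vertices only. The matrix $\tau_+$ is symmetric, while $\tau_-$ and $L$ are skew-symmetric. The operators $\tau_\pm$ exchange the two types of vertices, commute, and satisfy
\begin{equation}\label{eq:four}
\tau_+^2-\tau_-^2=4 .
\end{equation}
Moreover $\tau_-$ is invertible on each decoration, since a spinor that is constant on the lifts of each type is zero. In blocks indexed by the types $(\ws,\vs)$, put
\begin{equation}\label{eq:K}
\K=\begin{pmatrix}-\tau_+\tau_-&\tau_-\\ \tau_-&L\end{pmatrix}.
\end{equation}

This is a skew-symmetric weighted adjacency matrix of $\GF$. To see that it is a Kasteleyn matrix, we check that the product of its signs, clockwise around a face of length $\ell$, is $(-1)^{\ell-1}$.
\begin{itemize}
\item Around a triangle $\ws_j\to\ws_{j+1}\to\vs_j\to\ws_j$, the three signs are $+$.
\item Around the inner face of a decoration of degree $d$, all signs are $-$ and the angle decreases by $2\pi$. The product is $(-1)^{d+1}$.
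\item A face of $\G$ of degree $d$ gives a face of length $3d$, with signs $(-,-,+)$ repeated $d$ times. The angle increases by $(d-2)\pi+d\pi$, so the product is $(-1)^{d-1}$.
\end{itemize}
Changing the chosen lifts produces all the other admissible orientations.

\subsection{Functions in the kernel of $\K$}\label{sec:kernel}

For $a\in\UU$ let $\es_a(z)=E(z,a)/E(z,-a)$. Then $\es_{-a}(z)=\es_a(-z)=1/\es_a(z)$. The \emph{exponential function} is
\[
\es_{(x,y)}=\es_{a_1}\cdots\es_{a_n},
\]
where $a_1,\dots,a_n$ are the steps of any path from $x$ to $y$ in $\GD$. We abbreviate $\es_{(o,x)}$ to $\es_x$. For an edge $[x,x+a]$ of $\GD$, with $x$ primal or dual and $a=e^{i\alpha}$, define
\[
\rho_{x,\alpha}=e^{i\alpha/2}\sqrt{|E(a,-a)|\,\Theta_x/\Theta_{x+a}},\qquad
\fs_{x,\alpha}(z)=\rho_{x,\alpha}\,S_x(z,-a),\qquad \psi_{x,\alpha}=\es_x\,\fs_{x,\alpha}.
\]
From~\eqref{eq:phase} and the definition of $t_{x+a}$ we get
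\begin{equation}\label{eq:reverse}
\rho_{x,\alpha}^2\,S_x(a,-a)=1,\qquad \psi_{x+a,\alpha+\pi}=i\,\psi_{x,\alpha}.
\end{equation}
Put $R_x(z,w)=\es_x(z)S_x(z,w)/\es_x(w)$. By~\eqref{eq:sym}, Fay's identity~\eqref{eq:fay} with $b=-a$ becomes
\begin{equation}\label{eq:CD}
R_x(z,w)-R_{x+a}(z,w)=\psi_{x,\alpha}(z)\,\psi_{x,\alpha}(-w).
\end{equation}

Taking $x$ primal defines the spinor $\fs$ on corners. We extend it to $\vs$-vertices by $\fs_\vs=\fs_{\vs^-}+\fs_{\vs^+}$, and we set $\psi_\xs=\es_x\fs_\xs$ for $\xs$ in the decoration of $x$. For an annulus at low temperature, put $z=e^{i\pi u/2K}$ and $a=e^{i\pi u_a/2K}$. Then $\es_a=i\sqrt{k'}\jsc\frac{u-u_a}2$, and $\fs_{x,\alpha}$ is proportional to $z^{-1/2}\jnc\frac{u-u_a}{2}$. These are the functions of~\cite{BdTR1,BdTR}.

\begin{prop}\label{prop:kernel}
The spinor $c\mapsto\psi_c(z)$ on corners satisfies $(\tau_-+L\tau_+)\psi=0$. Equivalently, its extension to $\GF$ satisfies $\K\psi=0$.
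\end{prop}

\begin{proof}
Consider an edge $e=xy$ with $y=x+a+b$, where $a=e^{i\alpha}$, $b=e^{i\beta}$ and $0<\beta-\alpha<\pi$. Put
\[
\psi_1=\psi_{x,\alpha},\quad\psi_2=\psi_{x,\beta},\quad\psi_3=\psi_{y,\alpha+\pi}=i\psi_{x+b,\alpha},\quad\psi_4=\psi_{y,\beta+\pi}=i\psi_{x+a,\beta}.
\]
We have to show that $\psi_1-\psi_2+\nu_e(\psi_3+\psi_4)=0$. Multiply~\eqref{eq:CD} by $\rho_{x,\beta}\,\es_x(w)$ and let $w\to-b$. This gives
\[
\psi_2-\frac{\rho_{x,\beta}}{\rho_{x+a,\beta}}\,\es_a(b)\,\psi_{x+a,\beta}=C\psi_1,\qquad C=\rho_{x,\alpha}\,\rho_{x,\beta}\,S_x(b,-a).
\]
By~\eqref{eq:phase}, $C>0$ and $\es_a(b)=-\es_b(a)=i|E(a,b)/E(a,-b)|$. By~\eqref{eq:sym}, $C$ is symmetric in $a$ and $b$. So the last identity, and the one with $a$ and $b$ exchanged, read
\begin{equation}\label{eq:prop}
\sinh(2J_e)\,\psi_4=\psi_2-C\psi_1,\qquad \sinh(2J_e)\,\psi_3=C\psi_2-\psi_1 .
\end{equation}

To find $C$, write $[\psi]=\psi(z)\psi(-w)$. Summing~\eqref{eq:CD} along the two paths from $x$ to $y$ gives $[\psi_4]-[\psi_3]=[\psi_1]-[\psi_2]$. This quantity is not zero, because $\fs_{x,\alpha}$ and $\fs_{x,\beta}$ have different poles. On the other hand,~\eqref{eq:prop} gives
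\[
\sinh^2(2J_e)\,([\psi_4]-[\psi_3])=(C^2-1)([\psi_1]-[\psi_2]).
\]
Hence $C=\cosh2J_e$. We conclude by adding the two relations~\eqref{eq:prop}, since $\nu_e=\sinh(2J_e)/(1+\cosh2J_e)$.
\end{proof}

The relations~\eqref{eq:prop} are the propagation equation for Ising fermions, see~\cite{CCK}.

\subsection{Local formula for the inverse of $\K$}

For $\xs$ and $\ys$ in the decorations of $x$ and $y$, put
\[
g_{\xs,\ys}=\psi_\xs(-z)\,\psi_\ys(z)\,dz=\fs_\xs(-z)\,\fs_\ys(z)\,\es_{(x,y)}(z)\,dz .
\]
Let $c=[x,x+a]$ and $c'=[y,y+b]$ be two corners. By~\eqref{eq:reverse} we may take for $x$ either endpoint of $c$, and for $y$ either endpoint of $c'$. Then, by~\eqref{eq:sym},
\begin{equation}\label{eq:g}
g_{c,c'}=\text{const}\cdot S_x(a,z)\,S_y(z,-b)\,\es_{(x,y)}(z)\,dz,
\end{equation}
with a uniformly bounded constant. The multipliers of the three factors along $B_j$ cancel, by the definition of $t_y-t_x$. So $g_{c,c'}$ is a meromorphic form on $\Sigma$, and its poles lie on $\UU$.

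Define a matrix $M$ indexed by corners as follows. Its diagonal is zero. For $c\neq c'$,
\[
M_{c,c'}=I_p(g_{c,c'}),
\]
where $p\in\UU$ is the direction from the midpoint of $c$ to the midpoint of $c'$. Lemma~\ref{lem:poles} below shows that $p$ is not a pole. The map $z\mapsto-z$ sends $g_{c,c'}$ to $-g_{c',c}$ and $\Gamma_p$ to $\Gamma_{-p}$, so $M$ is skew-symmetric.

\begin{thm}\label{thm:inverse}
The skew-symmetric matrix
\begin{equation}\label{eq:inverse}
\K^{-1}=-\frac12\begin{pmatrix}M&M\tau_+\\ \tau_+M&\tau_+M\tau_+\end{pmatrix}
-\frac14\begin{pmatrix}\tau_-^{-1}\tau_+&\tau_-\\ \tau_-&\tau_-\tau_+\end{pmatrix}
\end{equation}
is an inverse of $\K$. If $\xs,\ys$ belong to the decorations of distinct vertices $x,y$, then
\begin{equation}\label{eq:local}
\K^{-1}_{\xs,\ys}=\frac i{4\pi}\int_{\Gamma_p}g_{\xs,\ys},\qquad p=\frac{y-x}{|y-x|}.
\end{equation}
If $D$ is massive, there are $C,\kappa>0$, depending only on $D$ and $\varepsilon$, such that $|\K^{-1}_{\xs,\ys}|\le Ce^{-\kappa|x-y|}$. In that case $\K^{-1}$ is the only inverse of $\K$ with bounded coefficients.
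\end{thm}

The second term of~\eqref{eq:inverse} acts within each decoration and does not depend on the couplings. It plays the role of the constant $C_{\xs,\ys}$ of~\cite{BdTR}. The first two assertions are proved in this subsection, and the massive case in Section~\ref{sec:decay}.

\subsubsection{Locating the poles}

For two corners $c,c'$ we choose the endpoints $x,y$ in~\eqref{eq:g} as follows.
\begin{itemize}
\item[(P1)] Suppose that $c$ and $c'$ are crossed by different train-tracks. Take the endpoint $x$ of $c$ that is on the same side of the train-track of $c$ as $c'$, and choose $y$ symmetrically. Then $c$, a minimal path from $x$ to $y$, and $c'$ together form a minimal path. The poles of $g_{c,c'}$ are opposites of steps of this longer path.
\item[(P2)] Suppose that they are crossed by the same train-track. Take $x$ and $y$ on the same side of it, so that $b=a$. The poles are among $\pm a$ and the opposites of the steps from $x$ to $y$ along that side.
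\end{itemize}

\begin{lem}\label{lem:poles}
Let $\Delta$ be a closed rhombus of $\GD$ and $c'$ a corner. There is an open half-circle $H\subset\UU$ with the following properties. For each side $c$ of $\Delta$, it contains no pole of $g_{c,c'}$, and it contains the steps from $x$ to $y$ in \textup{(P1)} or \textup{(P2)}. It also contains the direction of $\xi'-\xi$ for all $\xi\in\Delta\setminus c'$ and $\xi'\in c'$.
\end{lem}

\begin{proof}
Let $T'$ be the train-track crossing $c'$. Suppose first that $\Delta$ is not in $T'$. Let $x_*$ be the vertex of $\Delta$ separated from $c'$ by both train-tracks of $\Delta$. Let $y_*$ be the endpoint of $c'$ separated from $\Delta$ by $T'$. Take for $H$ a half-circle containing the steps of a minimal path from $x_*$ to $y_*$. These steps include those of the four paths in (P1), and $\xi'-\xi$ is a non-zero combination of them with non-negative coefficients.

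Suppose now that $\Delta$ is in $T'$, and let $\pm b$ be the direction of $c'$. The steps along $T'$, through $\Delta$ and towards $c'$, all lie in one open half-circle bounded by $\pm b$. Take it for $H$. By (P1) and (P2), the poles lie in $-H\cup\{\pm b\}$. The vector $\xi'-\xi$ is a real multiple of $b$ plus a non-zero combination of these steps with non-negative coefficients.
\end{proof}

We also need the diagonal integrals. The form $g=\psi_{x,\alpha}(-z)\psi_{x,\alpha}(z)\,dz$ has simple poles at $\pm a$. By~\eqref{eq:reverse}, its residue at $a$ is $-1$. It is odd under $z\mapsto-z$, so $I_{-p}(g)=-I_p(g)$. Lemma~\ref{lem:contour} therefore gives
\begin{equation}\label{eq:half}
I_p(g)=\begin{cases}+\frac12&\text{if }\arg p\in(\alpha-\pi,\alpha),\\[2pt] -\frac12&\text{if }\arg p\in(\alpha,\alpha+\pi).\end{cases}
\end{equation}

\subsubsection{Proof of the local formula}\label{sec:algebra}

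The key identity is
\begin{equation}\label{eq:star}
(\tau_-+L\tau_+)M=-\tfrac12(\tau_++L\tau_-).
\end{equation}
Fix a corner $c'$. Let $\delta$ be the spinor equal to $1$ at $c'$ and to $0$ at the other corners, and let $F=M\delta$. Column $c'$ of~\eqref{eq:star} reads $(\tau_-F+\frac12\tau_+\delta)+L(\tau_+F+\frac12\tau_-\delta)=0$. In words:
\begin{itemize}
\item[(R)] The equations $(\tau_-+L\tau_+)F=0$ hold, provided that the value $F(c')=0$ is read as $+\frac12$ when $c'$ appears as the predecessor of a $\vs$-vertex, and as $-\frac12$ when it appears as a successor.
\end{itemize}
Each of these equations involves only the four sides of one rhombus $\Delta$. Take $p$ in the half-circle $H$ of Lemma~\ref{lem:poles}. By Proposition~\ref{prop:kernel}, the numbers $I_p(g_{c,c'})$ satisfy the equation. By Lemmas~\ref{lem:contour} and~\ref{lem:poles}, they equal $F(c)$ when $c\neq c'$.

It remains to consider the case where $c'=(y,\beta)$ is a side of $\Delta$. If $c'$ precedes the $\vs$-vertex of $\Delta$ at $y$, then $H$ is the arc $(\beta-\pi,\beta)$. If it follows that vertex, then $H$ is the arc $(\beta,\beta+\pi)$. In both cases~\eqref{eq:half} gives the value required in (R). This proves~\eqref{eq:star}.

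The first matrix in~\eqref{eq:inverse} factors as $\binom{1}{\tau_+}M\,(1\ \ \tau_+)$, and $\K\binom1{\tau_+}=\binom{0}{\tau_-+L\tau_+}$. By~\eqref{eq:star} and~\eqref{eq:four},
\[
\K\K^{-1}=\frac14\begin{pmatrix}0&0\\ \tau_++L\tau_-&\tau_+^2+L\tau_-\tau_+\end{pmatrix}
-\frac14\begin{pmatrix}\tau_-^2-\tau_+^2&0\\ \tau_++L\tau_-&\tau_-^2+L\tau_-\tau_+\end{pmatrix}=\mathrm{Id}.
\]
Transposing gives $\K^{-1}\K=\mathrm{Id}$.

Finally, let $c$ and $c'$ be corners at distinct primal vertices $x$ and $y$. Lemma~\ref{lem:poles}, with $\xi=x$ and $\xi'=y$, shows that $M_{c,c'}$ can be computed with $p=(y-x)/|y-x|$. This proves~\eqref{eq:local}.\qed

\subsection{Exponential decay and uniqueness}\label{sec:decay}

In the rest of the paper $D$ is massive. We write $\check\gamma$ for the image of a path $\gamma$ under $z\mapsto-z$. In genus one, decay comes from an explicit saddle point analysis~\cite{BdTR1,BdTR}. Here we find a good contour by the minimum principle.

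\begin{lem}\label{lem:good}
There are $C,\kappa>0$, depending only on $D$ and $\varepsilon$, with the following property. For every minimal path of $\GD$ from $x$ to $y$ with $n\geq1$ steps, there is a simple crossing path $\gamma$, with interior in $D$, such that:
\begin{enumerate}
\item[\rm(a)] $\gamma$ has length at most $C$, and $|\es_{(x,y)}|\le e^{-\kappa n}$ on $\gamma$ and on its reflection;
\item[\rm(b)] $\gamma$ starts within angle $\varepsilon$ of a step;
\item[\rm(c)] $\gamma$ is at distance at least $1/C$ from $\check\gamma$, and from every point of $\UU$ that makes an angle at least $2\varepsilon$ with all the steps.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal M$ be the compact set of probability measures on $\UU$ that are supported in some arc of length $\pi-2\varepsilon$. For $\mu\in\mathcal M$, put $u_\mu=\int\log|\es_a|\,d\mu(a)$. This function is single-valued on $\Sigma$, invariant under the reflection, and odd under $z\mapsto-z$. Its Laplacian is $2\pi(\mu-\check\mu)\ne0$.

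We claim that $u_\mu$ takes a negative value on $A_0$. If not, it vanishes on $A_0$, being odd. Its normal derivative vanishes there too, by reflection invariance. Being harmonic off $\UU$, it is then zero almost everywhere, which is a contradiction. By compactness, there is $\kappa>0$ such that $\min_{A_0}u_\mu<-4\kappa$ for all $\mu\in\mathcal M$.

By Lemma~\ref{lem:arc}, this applies to $u=\frac1n\log|\es_{(x,y)}|$. By the minimum principle on $\Sigma$, every component of $\{u<-4\kappa\}$ contains a zero of $\es_{(x,y)}$, that is, a step. Folding by the reflection, we get a path in $\overline D$ from $A_0$ to a step, along which $u<-4\kappa$. It remains to straighten this path.

The function $\log|\es_a(z)|-\log|z-a|+\log|z+a|$ is smooth on $\overline D\times\UU$. For $\zeta,a\in\UU$, the quantity
\[
|r\zeta-a|^2/r=|\zeta-a|^2+(1-r)^2/r
\]
is decreasing in $r\in(0,1]$. Hence there is $r_0<1$, depending only on $D$ and $\varepsilon$, such that the following holds on each radial segment $\{r\zeta:r_0\le r\le1\}$.
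\begin{itemize}
\item If $\zeta$ makes an angle at least $\varepsilon$ with all steps, then moving inwards increases $u$ by at most $\kappa$.
\item If $\zeta$ is within angle $\varepsilon$ of a step, and thus at angle at least $\varepsilon$ from all poles, then moving outwards increases $u$ by at most $\kappa$.
\end{itemize}
Stop the path when it first meets a segment of the second kind, say the one ending at $p\in\UU$. Project it radially into $D'=\overline D\cap\{|z|\le r_0\}$. We obtain a path in $D'$ from $A_0$ to $r_0p$, along which $u<-3\kappa$.

The functions $u_\mu$ are uniformly Lipschitz on $D'$. Fix a triangulation of $D'$ so fine that they oscillate by less than $\kappa$ on each cell. Using only cells met by our path, each at most once, we get a simple path of bounded length with the same endpoints and with interior in $D$. On it $u<-2\kappa$. Append the segment $[r_0p,p]$, on which $u<-2\kappa$ as well, and reverse the direction. This is $\gamma$.

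Properties (a), (b) and the second half of (c) are clear. Since $u>2\kappa$ on $\check\gamma$, the Lipschitz bound separates $\gamma\cap D'$ from $\check\gamma\cap D'$ uniformly. For $z\in[r_0p,p]$ and $w\in D'$ we have $|r_0p-w|\le2|z-w|$, so the separation extends to the radial segments.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:inverse}]
Let $c\ne c'$ be corners, with endpoints $x,y$ chosen as in (P1) or (P2). Suppose that $x\neq y$, and apply Lemma~\ref{lem:good}. By Lemma~\ref{lem:arc} and the assumption on angles, every pole of $g_{c,c'}$ makes an angle at least $2\varepsilon$ with all steps from $x$ to $y$. So the starting point of $\gamma$ is joined by an arc free of poles to a step, which lies in the half-circle $H$ of Lemma~\ref{lem:poles}. We may therefore use $\gamma$ to compute $M_{c,c'}$. By (c), the two Szeg\H o kernels in~\eqref{eq:g} are uniformly bounded on the contour. Thus $M_{c,c'}=O(e^{-\kappa n})$, and $n\ge|x-y|$.

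If $x=y$, the two poles are at angle at least $\pi/2$ from $p$, so $M_{c,c'}=O(1)$. The degrees of $\G$ being bounded, the estimate on $\K^{-1}$ follows.

In particular the rows of $\K^{-1}$ are summable. If $X$ has bounded coefficients and $\K X=\mathrm{Id}$, then $X=(\K^{-1}\K)X=\K^{-1}(\K X)=\K^{-1}$, by absolute convergence.
\end{proof}

\subsection{Gibbs measure}

Let $\Lambda_N$ be finite sets of vertices that exhaust $\G$ and have connected complements. Let $\G_N$ be obtained by merging the complement of $\Lambda_N$ into one vertex. The couplings of the edges at that vertex are either kept (\emph{plus} boundary conditions) or set to zero (\emph{free} boundary conditions). Let $\K_N$ be a Kasteleyn matrix of $\GF_N$. After reversing the edges at some vertices, we may assume that $\K_N$ agrees with $\K$ on larger and larger balls.

\begin{prop}\label{prop:limit}
For both boundary conditions, $\K_N^{-1}\to\K^{-1}$ coefficientwise. Hence the dimer measures on $\GF_N$ converge to a Gibbs measure, under which the edges $\xs_1\ys_1,\dots,\xs_l\ys_l$ are all present with probability
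\[
\Bigl(\prod_{j=1}^l\K_{\xs_j,\ys_j}\Bigr)\Pf\bigl({}^t\K^{-1}\bigr)_{\{\xs_1,\ys_1,\dots,\xs_l,\ys_l\}} .
\]
\end{prop}

\begin{proof}
A decoration from which some vertices are removed has at most two perfect matchings. If only $\vs$-vertices are removed, this is (F). If a $\ws$-vertex is removed, the only cycles left are triangles, so there is at most one matching. With~\eqref{eq:HT}, this gives
\[
|(\K_N^{-1})_{\xs,\ys}|\le\frac{Z(\GF_N\setminus\{\xs,\ys\})}{Z(\GF_N)}\le\langle\sigma_x\sigma_y\rangle_{\G_N}\le1 .
\]
Every subsequential limit of $\K_N^{-1}$ is thus a bounded inverse of $\K$, and so equals $\K^{-1}$. The Pfaffian formula holds on $\GF_N$ and passes to the limit.
\end{proof}

\section{Spin correlations and magnetization}\label{sec:spins}

\subsection{Local formula for the two-point function}

We write $\langle\sigma_x\sigma_y\rangle$ for the limit of $\langle\sigma_x\sigma_y\rangle_{\G_N}$. Lemma~\ref{lem:pf} shows that it is the same for both boundary conditions. For $s\in\mathbb C$, define
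\[
\Theta^s(t)=\sum_{m\in\ZZ^I+s\one_0}e^{i\pi\, m\cdot\Omega m+2i\pi\, m\cdot t},\qquad
S^s_x(z,w)=\frac{\Theta^s(t_x+\int_w^z\omega)}{\Theta^s(t_x)\,E(z,w)} .
\]
Thus $\widehat\Theta=\Theta^{1/2}=\Theta^{-1/2}$. The function $\Theta^s$ transforms like $\Theta$ under the period lattice, except that $\Theta^s(t+\one_0)=e^{2i\pi s}\Theta^s(t)$. So $S_x^s$ has the same pole and the same multipliers along the $B_j$ as $S_x$, but it depends on determinations of $\arg z$ and $\arg w$, in the same way as $(z/w)^s$.

For a primal vertex $x$, we represent $t_x$ by a real vector whose coordinate of index $0$ is exactly $0$ or $\frac12$, and we put
\[
\vartheta_x(s)=\Theta^s(t_x)/\Theta(t_x).
\]
In particular $\vartheta_x(\pm\frac12)=m_x^2$.

Fix distinct vertices $x,y$ of $\G$ and a minimal path $x=x_0,\dots,x_n=y$ in $\GD$. Denote its edges by $c_1,\dots,c_n$ and its steps by $a_j=e^{i\alpha_j}$. The number $n$ is even. Let $H$ be an open half-circle containing the steps. Let $\gamma$ be a simple crossing path from a point of $H$, with interior in $D$ and disjoint from $\check\gamma$, and let $\Gamma$ be the associated contour. Fix a continuous argument on $\Gamma$. For $w\in\Gamma$, give $-w$ the argument $\arg w+\pi$. Let $\NN^s$ be the operator $h\mapsto\int_\Gamma\NN^s(\cdot,z')h(z')\,dz'$ on $L^2(\Gamma)$, where
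\begin{equation}\label{eq:N}
\NN^s(z,z')=\Bigl(\frac{1-e^{-2i\pi s}}{2i\pi}\Bigr)^2\int_\Gamma\es_{(x,y)}(z)\,S_y^{-s}(z,-w)\;\es_{(x,y)}(w)\,S_x^{s}(-w,z')\,dw .
\end{equation}

\begin{thm}\label{thm:spin}
The function
\[
\Phi_{x,y}(s)=\vartheta_x(s)\,\vartheta_y(-s)\,\det(1-\NN^s),
\]
defined when $\vartheta_x(s)\vartheta_y(-s)\neq0$, extends to an entire function, and $\langle\sigma_x\sigma_y\rangle^2=\Phi_{x,y}(\frac12)$.
\end{thm}

At low temperature, Lemma~\ref{lem:positive} allows us to set $s=\frac12$ directly. This gives Theorem~\ref{thm:2}, with $\NN_{x,y}=\NN^{1/2}$.

\begin{exm}
Take Baxter's couplings with $0<k<1$, and put $z=e^{i\pi u/2K}$, $w=e^{i\pi u'/2K}$. Then
\[
S^{1/2}(z,-w)=-S^{1/2}(-w,z)=\frac{\theta_4(0)^2}{2\sqrt{zw}}\,\jsc\frac{u-u'}2 .
\]
So $\NN^{1/2}$ is conjugate to the square of the operator in the next formula. Since $\jsc$ is odd, we obtain
\[
\langle\sigma_x\sigma_y\rangle=\sqrt k\;\Bigl|\det\Bigl(1+\frac{k'}{2\pi}\,\es_{(x,y)}(u)\,\jsc\frac{u-u'}{2}\,du'\Bigr)_{L^2(\Gamma)}\Bigr|
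\]
on every isoradial graph with bounded angles. Here $\Gamma$ is a vertical contour on the torus, as in~\cite{BdTR}.
\end{exm}

The proof of Theorem~\ref{thm:spin} has two parts. We first write the correlation as a minor of $M$. We then recognize this minor as a Toeplitz determinant on $\Sigma$, and prove for it an analogue of the Geronimo--Case--Borodin--Okounkov identity~\cite{GC,BO}. The use of complementary minors follows B\"ottcher~\cite{Bot}. The prefactor comes from a Widom constant~\cite{Wid}, which we compute by differentiating in a parameter. This is how theta functions arise for block Toeplitz determinants in~\cite{IMM}.

\subsection{A finite determinant}

\begin{lem}\label{lem:pf}
For both boundary conditions, $\langle\sigma_x\sigma_y\rangle^2=\det(2M_{c_j,c_l})_{1\le j,l\le n}$.
\end{lem}

\begin{proof}
Enlarge the decorations by replacing each corner $c_j$ with a new triangle $c_j^-,\vs_j^*,c_j^+$, whose $\vs$-vertex $\vs_j^*$ carries no long edge. Call the new graph $\widetilde\G^{\mathrm F}$. Define $\widetilde\K$ by~\eqref{eq:K}, with $L=0$ at the new $\vs$-vertices. It is still a Kasteleyn matrix, because each insertion adds two edges of sign $-$ to a face coming from $\G$.

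Define a skew-symmetric matrix $\widetilde M$ by letting both $c_j^-$ and $c_j^+$ inherit the coefficients of $c_j$, and by setting $\widetilde M_{c_j^+,c_j^-}=\frac12$. We check that its columns satisfy (R).
\begin{itemize}
\item In the columns $c_j^\pm$, the old $\vs$-vertex after $c_j$ reads $+\frac12$ and the old $\vs$-vertex before $c_j$ reads $-\frac12$, as they did for $M$. So all the old equations hold.
\item The equation at $\vs_j^*$ says that the values read at $c_j^-$ and $c_j^+$ are equal. They are both $\frac12$ in column $c_j^-$, both $-\frac12$ in column $c_j^+$, and equal by definition in the other columns.
\end{itemize}
By Section~\ref{sec:algebra}, formula~\eqref{eq:inverse} with $\widetilde M$ defines an inverse of $\widetilde\K$. It decays exponentially, so the proof of Proposition~\ref{prop:limit} gives $\widetilde\K_N^{-1}\to\widetilde\K^{-1}$. No two new $\vs$-vertices are consecutive in a decoration. Hence
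\[
\widetilde\K^{-1}_{\vs_j^*,\vs_l^*}=-2M_{c_j,c_l}.
\]

For odd $j$, the vertices $\vs_j^*$ and $\vs_{j+1}^*$ lie on the face around the dual vertex $x_j$, and these faces are distinct. Joining each such pair by an edge keeps the graph planar, and the admissible orientation extends to the added edges. Apply Kasteleyn's theorem to the matchings that contain all the added edges. This gives
\[
\bigl|\Pf(\widetilde\K_N^{-1})_{\{\vs_1^*,\dots,\vs_n^*\}}\bigr|=\frac{Z(\widetilde\G^{\mathrm F}_N\setminus\{\vs_1^*,\dots,\vs_n^*\})}{Z(\widetilde\G^{\mathrm F}_N)} .
\]
One vertex is removed at $x$, one at $y$, and two at each intermediate primal vertex. By (F) and~\eqref{eq:HT}, the ratio equals $\langle\sigma_x\sigma_y\rangle_{\G_N}$. We square and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}

The forms $g_{c,c'}$ do not depend on the base point of the exponential function, so we take $\es_{x_j}=\es_{(x,x_j)}$. Put $\psi_j=\psi_{x_{j-1},\alpha_j}$ and $\lambda=e^{2i\pi s}$. By~\eqref{eq:reverse}, $\psi_j=\epsilon_j\psi_{c_j}$, where $\epsilon_j^2=1$ for odd $j$ and $\epsilon_j^2=-1$ for even $j$. Define the entire function
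\[
Y(s)=\det\Bigl(\frac{1+\lambda}2\,\delta_{jl}+(\lambda-1)\,\epsilon_j\epsilon_lM_{c_j,c_l}\Bigr)_{1\le j,l\le n}.
\]
By Lemma~\ref{lem:pf}, $Y(\frac12)=(-1)^{n/2}\langle\sigma_x\sigma_y\rangle^2$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
Y(s)=\lambda^{n/2}\,\Phi_{x,y}(s).
\end{equation}
By analytic continuation, we may take $s$ so small that none of the numbers $\Theta^{\pm s}(t_{x_j})$ vanishes.

\subsubsection{Hardy spaces and projections}

Let $H$ run counterclockwise from $p_-$ to $p_+=-p_-$. The paths $\gamma$ and $\check\gamma$ cut $D$ into two pieces. In these pieces, choose smooth simple crossing paths from $p_+$ and from $p_-$, radial near their ends. The corresponding closed curves $\Gamma_+$ and $\Gamma_-$ cut $\Sigma$ into two surfaces
\[
\Sigma_1\supset H\cup\Gamma,\qquad\Sigma_2\supset(-H)\cup\check\Gamma,\qquad\text{with }\partial\Sigma_1=\Gamma_+-\Gamma_- .
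\]
Extend the argument continuously from $\Gamma$ to $\overline\Sigma_1$, and then across $\Gamma_+$ to $\overline\Sigma_2$. On $\Gamma_-$, the determination coming from $\Sigma_2$ exceeds the one coming from $\Sigma_1$ by $2\pi$. On $\partial\Sigma_1$ we always use the one coming from $\Sigma_1$. Let $\phi$ be the function equal to $1$ on $\Gamma_+$ and to $\lambda$ on $\Gamma_-$.

Let $\mathcal L$ be the line bundle of which $S_x(\cdot,w)$ is a meromorphic section, and let $\HH=L^2(\partial\Sigma_1;\mathcal L)$. For $i=1,2$, let $\HH_i^j\subset\HH$ consist of the boundary values of sections $h$ over $\Sigma_i$ such that $h/\es_{x_j}$ is holomorphic and of Hardy class. The zeros of $\es_{a_j}$ are in $\Sigma_1$ and its poles are in $\Sigma_2$. So $\HH_1^j$ decreases with $j$, and $\HH_2^j$ increases. For $h\in\HH$, consider the Cauchy integral
\begin{equation}\label{eq:cauchy}
-\frac1{2i\pi}\int_{\partial\Sigma_1}\frac{\es_{x_j}(z)}{\es_{x_j}(w)}\,S^s_{x_j}(z,w)\,h(w)\,dw ,
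\end{equation}
and let $P_j^sh$ be its boundary value from $\Sigma_1$. By the Plemelj formula, $P_j^s$ is bounded, and the boundary value of~\eqref{eq:cauchy} from $\Sigma_2$ is $-\phi(1-P_j^s)h$. By Cauchy's theorem, $P_j^s$ is the identity on $\HH_1^j$ and vanishes on $\phi^{-1}\HH_2^j$. Thus
\begin{equation}\label{eq:proj}
P_j^s\text{ is the projection onto }\HH_1^j\text{ along }\phi^{-1}\HH_2^j .
\end{equation}
Write $P_j=P_j^0$. It follows from~\eqref{eq:proj} that the Toeplitz operators $\TT_j^\pm=P_j\phi^{\pm1}$ on $\HH_1^j$ are invertible, with
\begin{equation}\label{eq:Tinv}
(\TT_j^\pm)^{-1}=P_j^{\pm s}\phi^{\mp1}.
\end{equation}
The operators $P_j^s-P_j$ and $[P_j,\phi]$ have smooth kernels, so they are of trace class. In particular $\TT_j^+\TT_j^--1$ is of trace class.

\subsubsection{The function $Y$ as a Toeplitz determinant}

By~\eqref{eq:CD},
\begin{equation}\label{eq:rankone}
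(P_{j-1}-P_j)h=-\frac{\psi_j}{2i\pi}\int_{\partial\Sigma_1}\psi_j(-w)\,h(w)\,dw .
\end{equation}
Put $\Pi=P_0-P_n$ and $g_{jl}=\psi_j(-w)\psi_l(w)\,dw$. Then
\[
\Pi\phi\,\psi_l=\sum_j\bigl(\lambda I_{p_-}(g_{jl})-I_{p_+}(g_{jl})\bigr)\psi_j .
\]
For $j\ne l$, (P1) shows that the poles of $g_{jl}$ lie in one of the half-circles $\pm H$, while the direction from $c_j$ to $c_l$ lies in the other. Hence $I_{p_\pm}(g_{jl})=\epsilon_j\epsilon_lM_{c_j,c_l}$. By~\eqref{eq:half}, $I_{p_\pm}(g_{jj})=\mp\frac12$. So the coefficients above form the matrix that defines $Y(s)$.

For $s=0$ this matrix is the identity, so the $\psi_j$ are linearly independent. Let $V$ be their span. Then $\HH_1^0=V\oplus\HH_1^n$, with projections $\Pi$ and $P_n$. In this decomposition, write
\[
\TT_0^+=\begin{pmatrix}U_{11}&U_{12}\\U_{21}&\TT_n^+\end{pmatrix},\qquad(\TT_0^+)^{-1}=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix}.
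\]
We have just seen that $\det U_{11}=Y(s)$. Moreover $W_{11}U_{11}=1-W_{12}U_{21}$ and $\TT_n^+W_{22}=1-U_{21}W_{12}$ have the same determinant. Therefore
\begin{equation}\label{eq:three}
Y(s)\,\det W_{11}=\det(\TT_n^+\TT_n^-)\;\det\bigl((\TT_n^-)^{-1}W_{22}\bigr).
\end{equation}

\subsubsection{Computing the three determinants}

\emph{The determinant of $W_{11}$.} Let $\psi_j^s\in\HH_1^{j-1}$ be defined like $\psi_j$, with $S^s$ in place of $S$. Since $S^s$ and $S$ have the same residue, $\phi\psi_j^s-\psi_j\in\HH_2^{j-1}$. By~\eqref{eq:rankone}, it follows that
\[
\TT_0^+\psi_j^s\in\psi_j+\spn(\psi_1,\dots,\psi_{j-1}).
\]
Put $r_j=S^s_{x_{j-1}}(a_j,-a_j)/S_{x_{j-1}}(a_j,-a_j)$. Then $\psi_j^s-r_j\psi_j$ has an extra zero at $a_j$, so it lies in $\HH_1^j$. By~\eqref{eq:rankone} again,
\[
\Pi\psi_j^s\in r_j\psi_j+\spn(\psi_{j+1},\dots,\psi_n).
\]
Since $W_{11}$ sends $\TT_0^+\psi_j^s$ to $\Pi\psi_j^s$, its determinant is $r_1\cdots r_n$. This product telescopes. As $\arg(-a_j)=\arg a_j+\pi$, each factor lowers by $\frac12$ the coordinate of index $0$ in the argument of $\Theta^s$. Hence
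\begin{equation}\label{eq:d1}
\det W_{11}=\lambda^{-n/2}\,\vartheta_y(s)/\vartheta_x(s).
\end{equation}

\emph{The Fredholm determinant.} We have $W_{22}=P_nP_0^s\phi^{-1}$. By~\eqref{eq:proj}, $P_n^{-s}\phi(1-P_n)=0$. So~\eqref{eq:Tinv} gives, for $h\in\HH_1^n$,
\[
(\TT_n^-)^{-1}W_{22}\,h=P_n^{-s}\phi P_0^s\phi^{-1}h=h-P_n^{-s}\tilde h,\qquad\tilde h=\phi(1-P_0^s)\phi^{-1}h .
\]
By~\eqref{eq:cauchy}, $\tilde h$ is the boundary value of the following section over $\Sigma_2$:
\[
\tilde h(w)=\frac1{2i\pi}\Bigl(\int_{\Gamma_+}-\lambda^{-1}\int_{\Gamma_-}\Bigr)S_x^s(w,z')h(z')\,dz'=\frac{1-\lambda^{-1}}{2i\pi}\int_\Gamma S_x^s(w,z')h(z')\,dz' .
\]
Here we used that $\Gamma_+$ and $\Gamma_-$ are homologous to $\Gamma$ in $\overline\Sigma_1$. In the same way they are homologous to $\check\Gamma$ in $\overline\Sigma_2$. Passing to the determination of $\Sigma_2$ on $\Gamma_-$ produces a factor $\lambda^{-1}$. Hence, for $z\in\Sigma_1$,
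\[
P_n^{-s}\tilde h(z)=-\frac{1-\lambda^{-1}}{2i\pi}\int_{\check\Gamma}\frac{\es_{(x,y)}(z)}{\es_{(x,y)}(w)}\,S_y^{-s}(z,w)\,\tilde h(w)\,dw=\int_\Gamma\NN^s(z,z')h(z')\,dz',
\]
where the last step is the substitution $w\mapsto-w$.

This operator on $\HH_1^n$ is the restriction $\HH_1^n\to L^2(\Gamma)$ followed by an integral operator $L^2(\Gamma)\to\HH_1^n$. Both factors have bounded kernels, so they are Hilbert--Schmidt and can be exchanged in the determinant. We get
\begin{equation}\label{eq:d2}
\det\bigl((\TT_n^-)^{-1}W_{22}\bigr)=\det(1-\NN^s).
\end{equation}

\emph{The Widom constant.} We drop the index $n$. Let $\chi$ be the indicator function of $\Gamma_-$, so that $\partial_s\phi=2i\pi\chi\phi$. Let $Q=\phi^{-1}P^{-s}\phi$. By~\eqref{eq:proj} and~\eqref{eq:Tinv},
\begin{align*}
\partial_s\log\det(\TT^+\TT^-)&=\tr_{\HH_1}\bigl[(\TT^+)^{-1}\partial_s\TT^++(\partial_s\TT^-)(\TT^-)^{-1}\bigr]\\
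&=2i\pi\tr_{\HH_1}\bigl[(P^s-P)\chi-P\chi(Q-P)\bigr].
\end{align*}
Both $P^s-P$ and $Q-P$ have smooth kernels. The projections $P^s$ and $P$ have the same range, so $P(P^s-P)=P^s-P$. The projections $Q$ and $P$ have the same kernel, so $(Q-P)P=Q-P$. By cyclicity, the last trace equals
\[
\tr_\HH\bigl[\chi(P^s-Q)\chi\bigr]=\tr_\HH\bigl[\chi(P^s-P^{-s})\chi\bigr].
\]
On the diagonal,
\[
(S_y^s-S_y^{-s})(z,z)\,dz=\sum_{j\in I}\partial_j\log\frac{\Theta^s}{\Theta^{-s}}(t_y)\;\omega_j .
\]
The curve $\Gamma_-$ is homologous to $B_0$, and it enters $\partial\Sigma_1$ with a minus sign. Thus
\[
\partial_s\log\det(\TT^+\TT^-)=\sum_{j\in I}\Omega_{0j}\,\partial_j\log\frac{\Theta^s}{\Theta^{-s}}(t_y).
\]
Differentiating the series gives $\partial_s\Theta^s(t)=\sum_j\Omega_{0j}\partial_j\Theta^s(t)+2i\pi(t\cdot\one_0)\,\Theta^s(t)$. So the right-hand side is $\partial_s\log\bigl(\Theta^s(t_y)\Theta^{-s}(t_y)\bigr)$. The determinant equals $1$ at $s=0$, and therefore
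\begin{equation}\label{eq:d3}
\det(\TT_n^+\TT_n^-)=\vartheta_y(s)\,\vartheta_y(-s).
\end{equation}

Substituting~\eqref{eq:d1}, \eqref{eq:d2} and~\eqref{eq:d3} into~\eqref{eq:three} gives~\eqref{eq:goal}. This proves Theorem~\ref{thm:spin}.\qed

\subsection{Spontaneous magnetization}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take for $\gamma$ the path of Lemma~\ref{lem:good}. This is allowed, since its starting point and the steps lie in an arc of length $\pi-\varepsilon$. Suppose that $s$ is bounded and that $\vartheta_x(s)\vartheta_y(-s)$ is bounded away from zero. By (a) and (c), the kernel~\eqref{eq:N} is then $O(e^{-2\kappa n})$, on a contour of bounded length. Hadamard's inequality, applied to the Fredholm series, gives
\begin{equation}\label{eq:est}
\Phi_{x,y}(s)-\vartheta_x(s)\vartheta_y(-s)=O(e^{-2\kappa n}).
\end{equation}

For each pair $(t_x,t_y)$ there is a circle centered at $\frac12$ on which the entire function $\vartheta_x(s)\vartheta_y(-s)$ has no zero. Since $\mathcal P\times\mathcal P$ is compact, finitely many circles serve for all pairs, with a uniform lower bound. By the maximum principle,~\eqref{eq:est} holds at $s=\frac12$, uniformly in $x$ and $y$. Thus $\langle\sigma_x\sigma_y\rangle^2=m_x^2m_y^2+O(e^{-2\kappa n})$. Correlations are non-negative, so
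\begin{equation}\label{eq:cluster}
\langle\sigma_x\sigma_y\rangle=m_xm_y+O(e^{-\kappa|x-y|}).
\end{equation}

At low temperature, $m_x$ is bounded below by Lemma~\ref{lem:positive} and compactness. The plus state has a trivial tail, so $\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle^+\langle\sigma_y\rangle^+\to0$ as $y\to\infty$. Put $q_x=\langle\sigma_x\rangle^+/m_x\ge0$. By~\eqref{eq:cluster}, $q_xq_y\to1$ as $y\to\infty$, for every $x$. So $q_y$ has a limit, and this limit equals $1/q_x$ for every $x$. Hence $q$ is constant, equal to $1$.

At high temperature, $m_x=0$ and the correlations decay exponentially. In the wired random-cluster measure~\cite{Gri}, $\langle\sigma_x\rangle^+$ is the probability that $x$ is connected to infinity. The probability that $x$ is connected to $y$ is at most $\langle\sigma_x\sigma_y\rangle$. Hence, for every $r$,
\[
\langle\sigma_x\rangle^+\le\sum_{|y-x|\ge r}\langle\sigma_x\sigma_y\rangle .
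\]
The right-hand side tends to $0$ as $r\to\infty$, so $\langle\sigma_x\rangle^+=0$.
\end{proof}

\appendix
\section{The sign of $\widehat\Theta$}\label{app}

\begin{lem}\label{lem:positive}
Let $D$ be massive, and let $t\in\RR^I$ satisfy $t_{-j}=-t_j$ for $j\neq0$. If $t_0=\frac12$, then $\widehat\Theta(t)=0$. If $t_0=0$, then $\widehat\Theta(t)>0$.
\end{lem}

\begin{proof}
The series shows that $\widehat\Theta$ is invariant under $t\mapsto-\iota t$. On the vectors considered here, this map only changes the sign of $t_0$. So $\widehat\Theta$ is an even function of $t_0$ when the other coordinates are fixed. It also changes sign when $t_0$ increases by $1$. Hence it vanishes at $t_0=\frac12$, and $\partial_0\widehat\Theta=0$ at $t_0=0$.

For $j\in I$, let $\widehat\Theta_j$ be the theta series summed over $\ZZ^I+\frac12\one_j$, so that $\widehat\Theta_0=\widehat\Theta$. It is real on $\RR^I$, it changes sign under translation by $\one_j$, and
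\[
\widehat\Theta_j(v)=e^{i\pi\Omega_{jj}/4+i\pi v_j}\,\Theta(v+\tfrac12\Omega\one_j).
\]
Let $t'\in\RR^I$. The function $z\mapsto\Theta(t'+\int_1^z\omega)$ does not vanish at $z=1$. By Riemann's theorem it has exactly $|I|$ zeros on $\Sigma$, counted with multiplicity. On $A_j$ it is a non-vanishing multiple of $\widehat\Theta_j$ evaluated at a real point, and this real function changes sign after one turn. So there is a zero on each $A_j$, and all zeros are simple.

Now suppose that $t_0=0$ and $\widehat\Theta(t)=0$. For any $z_0\in A_0$, apply the above to the real vector $t'=t+\frac12\Omega\one_0-\int_1^{z_0}\omega$. The point $z_0$ is a zero, and it is simple. This means that the form $\sum_j\partial_j\widehat\Theta(t)\,\omega_j$ does not vanish at $z_0$. This form is real along $A_0$ and has no zero there, so its integral over $A_0$ is not zero. But that integral is $\partial_0\widehat\Theta(t)=0$, a contradiction.

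Thus $\widehat\Theta$ has no zero on the vector space $\{\iota t=-t\}$. Since $\widehat\Theta(0)>0$, it is positive there.
\end{proof}

\end{document}
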